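\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{xcolor}
\definecolor{shadecolor}{gray}{0.90}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exemple}[theo]{Example}
\renewcommand\thetable{\Roman{table}}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\greybox}[1]{\begin{center}\fcolorbox{black}{shadecolor}{%
\begin{minipage}{0.85\textwidth}#1\end{minipage}}\end{center}}

\begin{document}

\title[Surfaces with many singularities of type $D_4$]
{Surfaces with many singularities of type $D_4$ arising from pairs of rational functions}
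\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct surfaces in $\Pb^3(\CM)$ of degree $12$ with $192$ singularities of type $D_4$,
of degree $24$ with $1\,560$, and of large degree $d$ with $\frac{142}{1125}d^3+O(d^2)$.
The last number is asymptotically $92.3\%$ of Miyaoka's upper bound.
\end{abstract}

\maketitle

How many singular points of a given type $X$ can a surface of degree $d$ in $\Pb^3(\CM)$ carry?
We write $\mu_X(d)$ for the maximum, taken over the surfaces having only rational double points.
For $d \geqslant 4$, Miyaoka~\cite{miyaoka} showed that such a surface satisfies
\begin{equation}\label{eq:miyaoka}
\sum_p \Bigl(\mu_p+1-\frac{1}{|G_p|}\Bigr) \leqslant \frac{2}{3}\,d(d-1)^2,
\end{equation}
where the singular point $p$ has Milnor number $\mu_p$ and is isomorphic to $\CM^2/G_p$.
In particular, $\mu_{D_4}(d) \leqslant \frac{16}{117}d(d-1)^2$, with $\frac{16}{117}=0.1367\ldots$

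Lower bounds for $\mu_{D_4}(d)$ were given by Escudero~\cite{escudero}, and then by
Bonnaf\'e~\cite{1440},~\cite{bonnafe}, who found among the invariants of primitive complex
reflection groups of rank $4$ surfaces showing that
$$\mu_{D_4}(8) \geqslant 48,\qquad \mu_{D_4}(12) \geqslant 160\qquad\text{and}\qquad
\mu_{D_4}(24) \geqslant 1\,440.$$
The third one yields $\mu_{D_4}(d) \geqslant \frac{5}{48}d^3$ when $24$ divides $d$, with
$\frac{5}{48}=0.1041\ldots$ As far as we know, these are still the best published bounds
(for $d=12$, see~\cite{320}). We prove the following results.
\begin{itemize}
\item[(a)] $\mu_{D_4}(12) \geqslant 192$, whereas Miyaoka's bound is $198$. The surface is
defined over $\QM$ by a short equation (Example~\ref{ex:dodecic}).

\item[(b)] $\mu_{D_4}(24) \geqslant 1\,560$ and, more generally,
$\mu_{D_4}(24k) \geqslant 6k(289k^2-30k+1)$ for $k \neq 2$ (Theorem~\ref{theo:24}).

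\item[(c)] If $d \geqslant 90$ is a multiple of $30$, then
$$\mu_{D_4}(d) \geqslant \frac{142}{1125}\,d^3-\frac{29}{150}\,d^2+\frac{1}{5}\,d$$
(Theorem~\ref{theo:30}). Here $\frac{142}{1125}=0.1262\ldots$ If further singularities are
allowed on one line, then irreducible surfaces with $\frac{142}{1125}d^3+O(d^2)$ points of
type $D_4$ exist in every degree $d \geqslant 90$ (Proposition~\ref{prop:all}).

\item[(d)] $\mu_{E_6}(24) \geqslant 1\,152$ and $\mu_{E_8}(60) \geqslant 14\,400$
(Theorem~\ref{theo:klein}). The upper bounds given by~\eqref{eq:miyaoka} are $1\,216$
and $15\,485$.
\end{itemize}
Table~\ref{tab:bounds} compares the bounds in a few degrees. We do not improve the bound in
degree $8$, and we do not decide whether the constant $\frac{16}{117}$ is optimal.

\begin{table}[ht]
$$\begin{array}{|c|c|c|c|}
\hline
d & \text{From~\cite{bonnafe}} & \text{This paper} & \text{Upper bound} \\
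\hline
12 & 160 & 192 & 198 \\
24 & 1\,440 & 1\,560 & 1\,736 \\
72 & 38\,880 & 45\,216 & 49\,634 \\
120 & 180\,000 & 215\,352 & 232\,385 \\
\hline
\text{coefficient of } d^3 & 5/48 & 142/1125 & 16/117 \\
\hline
\end{array}$$
\caption{Bounds for $\mu_{D_4}(d)$}\label{tab:bounds}
\end{table}

The construction builds on three known ideas. Chmutov~\cite{chmutov} produced singular points
by adding polynomials in separate variables with few critical values. Labs~\cite{labs} obtained
suitable polynomials with degenerate critical points from Riemann's Existence Theorem
(see~\cite{escudero2} for recent developments in type $A$). Creating singularities by a ramified
pull-back goes back to B.~Segre (see the appendix of~\cite{labs}). Adding a Chebyshev polynomial
and two of Labs' polynomials, in three separate variables, would already give about $d^3/9$
points of type $D_4$. We do better by using two \emph{rational} functions, placed on two skew
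lines of $\Pb^3(\CM)$: they can have more critical points than polynomials
(Remark~\ref{rem:hurwitz}). All the verifications can be done by hand.

\section{Notation, preliminaries}

We use homogeneous coordinates $x,y,z,w$ on $\Pb^3(\CM)$, and $\ZC(F)$ is the surface defined
by a form $F$. Let $\LC_1$ be the line $z=w=0$ and $\LC_2$ the line $x=y=0$. The singularity
$X^2+Y^3+Z^q=0$ is of type $D_4$, $E_6$ or $E_8$ for $q=3$, $4$ or $5$. Note that $\ZC(F)$ is
reduced and irreducible as soon as it has finitely many singular points.

\subsection{Rational functions}
The \emph{index} of a rational function $\Pb^1(\CM) \to \Pb^1(\CM)$ at a point is its local
degree there. We describe a fiber by its list of indices: a fiber $3^2 1^2$ has two points of
index $3$ and two of index $1$. We need two classical facts.

\begin{itemize}
\item[(R)] \emph{Let $\sigma_1,\dots,\sigma_l \in \SG_N$ generate a transitive subgroup and have
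product $1$. Assume that the sum of the numbers $(\mathrm{length}-1)$, over all the cycles of
all the $\sigma_i$, is $2N-2$. Then, for any distinct $b_1,\dots,b_l \in \Pb^1(\CM)$, there is
a rational function of degree $N$, with no critical value outside $\{b_1,\dots,b_l\}$, whose
fiber over $b_i$ is given by the cycle type of $\sigma_i$. Conversely, the monodromy of a
rational function is such a tuple.} This is Riemann's Existence Theorem, together with the
Riemann--Hurwitz formula~\cite[Chapter~1]{lz}.

\item[(K)] \emph{For $(q,d)=(3,12)$, $(4,24)$ or $(5,60)$, there is a rational function of
degree $d$ with exactly three critical values, which may be prescribed, and whose fibers over
them are $2^{d/2}$, $3^{d/3}$ and $q^{d/q}$.} It is the quotient map by the tetrahedral,
octahedral or icosahedral group~\cite{klein}.
\end{itemize}

\subsection{Functions with many points of index $3$}

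\begin{lem}\label{lem:triple}
Let $k \geqslant 1$, $k \neq 2$, and let $\Sigma \subset \Pb^1(\CM)$ have at least $6$ elements.
There is a rational function of degree $k$ with exactly $k-1$ critical points, all of index $3$
and all mapped into $\Sigma$.
\end{lem}

\begin{proof}
By (R), it suffices to find at most six elements of $\SG_k$, with product $1$ and generating a
transitive group, which are products of disjoint $3$-cycles, with $k-1$ such cycles in total.

Write $k=2j+1$ or $k=2j+4$, with $j \geqslant 0$. Let $\sigma$ (resp.\ $\rho$) be the product
of the cycles $(2i-1,2i,2i+1)$ over the odd (resp.\ even) $i$ in $\{1,\dots,j\}$. In each
product the cycles are disjoint, and $\langle \sigma,\rho\rangle$ is transitive on
$\{1,\dots,2j+1\}$. If $k=2j+1$, take $(\sigma,\sigma^{-1},\rho,\rho^{-1})$.

If $k=2j+4$, let $\alpha=(k-2,k-1,k)$ and let $\beta \neq \alpha$ be conjugate to $\alpha$ in
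the alternating group of $\{k-3,\dots,k\}$. Then $\beta$ moves $k-3=2j+1$. Moreover
$\alpha\beta$ has a non-trivial image in the quotient of order $3$ of this group, so it is a
$3$-cycle. Take $(\sigma,\sigma^{-1},\rho,\rho^{-1}\alpha,\beta,(\alpha\beta)^{-1})$.
\end{proof}

Let $a_1 \neq a_2$ be complex numbers. We say that a rational function is \emph{of type
$(m;r_1,r_2)$ over $(a_1,a_2)$} if all its poles have order $m$ and if its other critical points
are exactly $r_1$ points of index $3$ over $a_1$ and $r_2$ points of index $3$ over $a_2$.

\begin{lem}\label{lem:phi}
Let $k \geqslant 1$, $k \neq 2$. Over any pair $(a_1,a_2)$, there exist:
\begin{itemize}
\item[{\rm (a)}] a rational function of degree $24k$ and of type $(4;8k,7k-1)$;
\item[{\rm (b)}] a rational function of degree $15k$ and of type $(5;5k,4k-1)$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $(a_1,a_2)=(0,1)$. We list the fibers over $\infty$, $0$, $1$ in this order.

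(a) We have $(1-20u-8u^2)^2-(1+8u)^3=64u(u-1)^3$. So the function
$(1+8u)^3/(1-20u-8u^2)^2$, of degree $4$, has fibers $(2^2,\,3^1 1^1,\,3^1 1^1)$. By
Riemann--Hurwitz, it has no other critical value. Precomposing with the double cover branched
at its two poles gives fibers $(4^2,\,3^2 1^2,\,3^2 1^2)$. Precomposing the result with the
cyclic triple cover branched at its two simple zeros gives a function of degree $24$ with fibers
$(4^6,\,3^8,\,3^6 1^6)$. Finally, precompose with the function of Lemma~\ref{lem:triple}, where
$\Sigma$ is the set of the six simple points over $1$. There are now $8k$ points of index $3$
over $0$, and $6k+(k-1)$ over $1$.

(b) The polynomial $6u^5-15u^4+10u^3$ has derivative $30u^2(u-1)^2$ and fibers
$(5^1,\,3^1 1^2,\,3^1 1^2)$. The cyclic triple cover branched at its two simple zeros gives a
function of degree $15$ with fibers $(5^3,\,3^5,\,3^3 1^6)$. We conclude as in~(a).
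\end{proof}

\begin{rema}\label{rem:hurwitz}
By Riemann--Hurwitz, a function of degree $d$ whose poles all have order $m$ has at most
$\frac{m+1}{2m}d-1$ points of index $3$ outside its poles. The functions of Lemma~\ref{lem:phi}
attain this bound. For a polynomial, the bound is only $\frac{d-1}{2}$.~$\blacksquare$
\end{rema}

\begin{lem}\label{lem:psi}
Let $k \geqslant 1$, $k \neq 2$, and let $b \in \CM \setminus\{0,1\}$. There is a rational
function of degree $60k$ whose zeros all have order $2$, whose poles all have order $5$, and
whose other critical points are exactly $20k$ points of index $3$ over $1$ and $k-1$ points of
index $3$ over $b$.
\end{lem}

\begin{proof}
Take the icosahedral function of (K), with fibers $2^{30}$, $3^{20}$, $5^{12}$ over $0$, $1$,
$\infty$. Precompose it with the function of Lemma~\ref{lem:triple}, where $\Sigma$ is the set
of the $60$ points over $b$.
\end{proof}

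\section{Strategy for building a surface from two rational functions}\label{sec:strategy}

\greybox{{\bf Hypothesis and notation.} {\it We fix integers $m \geqslant 2$, $n \geqslant 1$
and $e \in \{1,2\}$, with $m$ odd if $e=2$, and a polynomial $P=\sum_{0<ej<m} p_j T^{ej}$.
We also fix coprime forms $A_1,B_1 \in \CM[x,y]$ of degrees $mn$, $n$ and coprime forms
$A_2,B_2 \in \CM[z,w]$ of degrees $mn$, $en$. We assume that $A_1$ and $A_2$ are squarefree.}}

To these data we attach the form of degree $mn$
\begin{equation}\label{eq:F}
F=A_1+\sum_{0<ej<m} p_j\,B_1^{m-ej}B_2^{j}+A_2,
\end{equation}
the rational functions $\ph=A_1/B_1^m$ on $\LC_1$ and $\psi=A_2^e/B_2^m$ on $\LC_2$, and the
polynomials
$$Q_{a,c}(T)=a+P(T)+c\,T^m \qquad (a,c \in \CM).$$
If $e=2$, then $Q_{a,-c}(T)=Q_{a,c}(-T)$. So, in all cases, the multiplicities of the roots of
$Q_{a,c}$ depend only on $a$ and $c^e$.

Conversely, let $\ph$ and $\psi$ be rational functions of degrees $mn$ and $emn$ whose poles all
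have order $m$. If the zeros of $\ph$ are simple and those of $\psi$ have order $e$, then $\ph$
and $\psi$ come from forms as above.

\begin{prop}\label{prop:sing}
Every singular point of $\ZC(F)$ lies outside $\LC_1 \cup \LC_2$, on a line joining a critical
point $s_0$ of $\ph$ to a critical point $t_0$ of $\psi$, with
$\ph(s_0),\psi(t_0) \notin \{0,\infty\}$.

Let $(s_0,t_0)$ be such a pair, with indices $i$ and $j$, and write $\ph(s_0)=a$ and
$\psi(t_0)=c^e$. Each root of $Q_{a,c}$ of multiplicity $l \geqslant 2$ gives exactly $n$
singular points on this line, all isomorphic to $X^i+Y^j+Z^l=0$. The line contains no other
singular point.
\end{prop}

\begin{proof}
Put $\xi=(x,y)$ and $\eta=(z,w)$, and write $F=A_1+G(B_1,B_2)+A_2$. The polynomial $G$ is
divisible by each of its two variables. At a singular point $[\xi:\eta]$, we have
\begin{equation}\label{eq:diff}
dA_1+\partial_1G(B_1,B_2)\,dB_1=0\qquad\text{and}\qquad dA_2+\partial_2G(B_1,B_2)\,dB_2=0.
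\end{equation}
If $\eta=0$, then $\partial_1G(B_1,B_2)=0$, so $dA_1$ vanishes at $\xi \neq 0$. This is
impossible because $A_1$ is squarefree. Hence $\eta \neq 0$, and likewise $\xi \neq 0$.
If $B_1(\xi)=0$, then Euler's identity and the first equation of~\eqref{eq:diff} give
$A_1(\xi)=0$, although $A_1$ and $B_1$ are coprime. Hence $B_1(\xi) \neq 0$, and likewise
$B_2(\eta) \neq 0$.

Now let $s_0 \in \LC_1$ and $t_0 \in \LC_2$ be any points where $B_1$ and $B_2$ do not vanish.
For $s$ near $s_0$ and $t$ near $t_0$, choose holomorphic representatives $\xi(s)$ and $\eta(t)$
with $B_1(\xi(s))=B_2(\eta(t))=1$. Set $\gamma(t)=A_2(\eta(t))$, so that $\gamma^e=\psi$. The map
$(s,t,\lambda) \mapsto [\xi(s):\lambda\,\eta(t)]$, with $\lambda \in \CM^\times$, is a chart of
$\Pb^3(\CM)$ containing the line $(s_0t_0)$ minus $\{s_0,t_0\}$. Put $a=\ph(s_0)$ and
$c=\gamma(t_0)$. In this chart, the equation of the surface is
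$\ph(s)+P(\lambda^n)+\gamma(t)\lambda^{mn}=0$, that is,
\begin{equation}\label{eq:local}
\bigl(\ph(s)-a\bigr)+\lambda^{mn}\bigl(\gamma(t)-c\bigr)+Q_{a,c}(\lambda^n)=0.
\end{equation}
So $(s_0,t_0,\lambda_0)$ is a singular point if and only if $\ph'(s_0)=\gamma'(t_0)=0$ and
$\lambda_0^n$ is a multiple root of $Q_{a,c}$.

Assume that $\ph'(s_0)=\gamma'(t_0)=0$. The zeros of $\ph$ and $\gamma$ are simple, so
$ac \neq 0$. Thus $\gamma$ and $\psi$ have the same index at $t_0$. Also, $0$ is not a root of
$Q_{a,c}$, so each root gives $n$ values of $\lambda_0$. If the root has multiplicity $l$, the
three summands of~\eqref{eq:local} are, up to units, $(s-s_0)^i$, $(t-t_0)^j$ and
$(\lambda-\lambda_0)^l$. Extracting roots of these units gives the local coordinates $X$, $Y$, $Z$.
\end{proof}

A point of type $D_4$ therefore appears whenever two critical points of index $3$ meet a double
root. Our task is to choose $P$ and a few critical values so that the corresponding polynomials
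$Q_{a,c}$ have many double roots. We do this for $m=2$, $4$ and $5$.

\section{Singular surfaces from reflection groups of rank $2$}

\greybox{{\bf Hypothesis.} {\it In this section, $m=2$ and $e=1$.}}

Let $(q,d)$ be $(3,12)$, $(4,24)$ or $(5,60)$. Normalize the function of (K) so that its fibers
over $\infty$, $1$, $-1$ are $2^{d/2}$, $3^{d/3}$, $q^{d/q}$, and write it as $A/B^2$, with $A$
and $B$ of degrees $d$ and $d/2$. The form $A$ is squarefree, since $0$ is not a critical value.
(In Shephard--Todd notation~\cite{st}, $B$ and $A$ are fundamental invariants of $G_5$, $G_{10}$
or $G_{18}$. We will not use this.)

\begin{theo}\label{theo:klein}
The surface of degree $d$ defined by
$$A(x,y)+2B(x,y)B(z,w)-A(z,w)=0$$
has exactly $d^3/(3q)$ singular points. These are $192$ points of type $D_4$ if $d=12$,
$1\,152$ points of type $E_6$ if $d=24$, and $14\,400$ points of type $E_8$ if $d=60$.
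\end{theo}

\begin{proof}
Apply Proposition~\ref{prop:sing} with $n=d/2$, $P=2T$, $\ph=A/B^2$ and $\psi=-A/B^2$. The finite
critical values of $\ph$ and $\psi$ are $\pm 1$, and $a+2T+cT^2$ has a double root if and only if
$ac=1$. For $a=c=1$, we get $(d/3)(d/q)$ pairs of critical points, with indices $(3,q)$.
For $a=c=-1$, we get as many pairs, with indices $(q,3)$. Each pair gives $d/2$ singular points.
\end{proof}

\begin{exemple}[A dodecic over $\QM$]\label{ex:dodecic}
Let $f_1=xy(x^4-y^4)$ and $f_2=x^{12}-33x^8y^4-33x^4y^8+y^{12}$. Klein's identities
$$f_2 \pm 6\sqrt{-3}\,f_1^2=(x^4 \pm 2\sqrt{-3}\,x^2y^2+y^4)^3$$
show that $f_2/f_1^2$ has fibers $3^4$ over $\pm 6\sqrt{-3}$. With the six double poles, this
accounts for all its critical points. Let
$$F=f_2(x,y)+36\,f_1(x,y)f_1(z,w)+3\,f_2(z,w).$$
Here $a=\pm 6\sqrt{-3}$ and $c=\pm 18\sqrt{-3}$. The polynomial $a+36T+cT^2$ has a double root
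if and only if $ac=324$, which holds for two of the four choices of signs. By
Proposition~\ref{prop:sing}, the surface $\ZC(F)$ has exactly $2 \cdot 4 \cdot 4 \cdot 6=192$
singular points, all of type $D_4$. Hence
$$192 \leqslant \mu_{D_4}(12) \leqslant 198.\quad\blacksquare$$
\end{exemple}

\section{The case of degree $24k$}

\greybox{{\bf Hypothesis.} {\it In this section, $m=4$ and $e=1$. We set $\eps=1+\sqrt{2}$,
$b=1-4\eps^2$, $R=T^2+2\eps T+1$ and $P=R^2-1-T^4$.}}

\begin{lem}\label{lem:quartic}
The polynomial $Q_{1,1}$ has two double roots. Each of $Q_{b,1}$, $Q_{1,b}$ and $Q_{b,b}$ has one
double root and two simple roots.
\end{lem}

\begin{proof}
Since $\eps^2=2\eps+1$, we have $R=(T+\eps)^2-2\eps$ and
\begin{align*}
Q_{1,1}&=R^2,\\
Q_{b,1}&=R^2-4\eps^2=(T+\eps)^2\bigl((T+\eps)^2-4\eps\bigr),\\
Q_{1,b}&=T^4\,Q_{b,1}(1/T),\\
Q_{b,b}&=(T-1)^2(bT^2-6\eps^2T+b).
\end{align*}
As $b \neq 0$, only the last case needs a comment. The factor $bT^2-6\eps^2T+b$ takes the value
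$2-14\eps^2 \neq 0$ at $T=1$, and its discriminant is $4(7\eps^2-1)(1-\eps^2) \neq 0$.
\end{proof}

\begin{theo}\label{theo:24}
Let $k \geqslant 1$, $k \neq 2$. There is a surface of degree $24k$ in $\Pb^3(\CM)$ with exactly
$6k(289k^2-30k+1)$ singular points, all of type $D_4$. In particular,
$\mu_{D_4}(24) \geqslant 1\,560$.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:phi}(a), we may take $\ph$ and $\psi$ of degree $24k$ and of type
$(4;8k,7k-1)$ over $(1,b)$. Their zeros are simple, so Section~\ref{sec:strategy} applies with
$n=6k$. By Proposition~\ref{prop:sing} and Lemma~\ref{lem:quartic}, all the singular points of
$\ZC(F)$ are of type $D_4$, and their number is
\[6k\bigl(2\cdot(8k)^2+2 \cdot 8k(7k-1)+(7k-1)^2\bigr)=6k(289k^2-30k+1).\qedhere\]
\end{proof}

The leading term is $\frac{289}{2304}d^3$, which already exceeds $d^3/8$. The icosahedral
function gives more.

\section{The icosahedral case}

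\greybox{{\bf Hypothesis.} {\it In this section, $m=5$, $e=2$ and $P=5T^4-20T^2$.}}

This choice comes from the Chebyshev polynomial $16u^5-20u^3+5u$, whose reciprocal polynomial
is $Q_{16,0}$.

\begin{lem}\label{lem:quintic}
Let $a \in \{16,32\}$ and $c \in \CM^\times$. Then $Q_{a,c}$ has no root of multiplicity
$\geqslant 3$. It has two double roots if $(a,c^2)=(16,1)$, one if $(a,c^2)=(32,1)$ or
$(32,9/8)$, and none otherwise.
\end{lem}

\begin{proof}
Write $Q=Q_{a,c}$. Then $Q(0) \neq 0$ and
$$Q'=5T(cT^3+4T^2-8),\qquad 5Q-TQ'=5(T^4-12T^2+a).$$
So $\tau$ is a multiple root of $Q$ if and only if
$$\tau^4-12\tau^2+a=0\qquad\text{and}\qquad c=(8-4\tau^2)/\tau^3.$$

For $a=16$, the quartic is $(T^2+2T-4)(T^2-2T-4)$. The two roots of the first factor satisfy
$\tau^3=8\tau-8=8-4\tau^2$, so they give $c=1$. Their opposites give $c=-1$.

For $a=32$, the quartic is $(T^2-4)(T^2-8)$. The root $\mp 2$ gives $c=\pm 1$, and the root
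$\mp 2\sqrt{2}$ gives $c=\pm 3/(2\sqrt{2})$.

Finally, a root of $Q$ of multiplicity $\geqslant 3$ would be a multiple root of $5Q-TQ'$, and
both quartics have simple roots.
\end{proof}

\subsection{Degree $30k$}

\begin{theo}\label{theo:30}
Let $k \geqslant 3$. There is a surface of degree $d=30k$ in $\Pb^3(\CM)$ with exactly
$$N_k=6k(568k^2-29k+1)=\frac{142}{1125}\,d^3-\frac{29}{150}\,d^2+\frac{1}{5}\,d$$
singular points, all of type $D_4$.
\end{theo}

\begin{proof}
Lemma~\ref{lem:phi}(b), applied to $2k$, gives a function $\ph$ of degree $30k$ and of type
$(5;10k,8k-1)$ over $(16,32)$. Its zeros are simple. Let $\psi$ be the function of degree $60k$
given by Lemma~\ref{lem:psi} for $b=9/8$. Section~\ref{sec:strategy} applies with $n=6k$: we have
$\ph=A_1/B_1^5$, $\psi=A_2^2/B_2^5$, and~\eqref{eq:F} reads
$$F=A_1-20B_1^3B_2+5B_1B_2^2+A_2.$$
By Proposition~\ref{prop:sing} and Lemma~\ref{lem:quintic}, all the singular points of $\ZC(F)$
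are of type $D_4$. They come from $(a,c^2)=(16,1)$, $(32,1)$ and $(32,9/8)$, so their number is
\[6k\bigl(2 \cdot 10k \cdot 20k+(8k-1)\cdot 20k+(8k-1)(k-1)\bigr)=N_k.\qedhere\]
\end{proof}

\subsection{Arbitrary degree}
In~\cite{bonnafe}, the points of type $D_4$ are counted on arbitrary irreducible surfaces.
With this convention, the divisibility condition on $d$ can be removed.

\begin{prop}\label{prop:all}
Let $k \geqslant 3$ and $r \geqslant 0$. There is an irreducible surface of degree $30k+r$ whose
singular points outside $\LC_1$ are exactly $N_k$ points of type $D_4$.
\end{prop}

\begin{proof}
We keep the function $\ph$ of the previous proof and modify the monodromy of $\psi$. Given a
monodromy tuple in $\SG_N$, multiply the two permutations attached to $0$ and $\infty$ by the
transposition $(N+1,N+2)$, and append two copies of $(1,N+1)$, attached to two new critical
values. The resulting tuple in $\SG_{N+2}$ satisfies the conditions of (R). After $r$ such steps,
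we obtain a function
$$\psi=\frac{A_2^2}{M^2B_2^5},\qquad \deg A_2=30k+r,\quad \deg B_2=12k,\quad \deg M=r,$$
where $A_2$ is squarefree and prime to $MB_2$. The ramification over $1$ and $9/8$ is unchanged.
Let
$$F=M\cdot(A_1-20B_1^3B_2+5B_1B_2^2)+A_2.$$
Since $A_2$ and $M$ are coprime, $M$ does not vanish on $\ZC(F) \setminus \LC_1$. So, outside
$\LC_1$, the proof of Proposition~\ref{prop:sing} applies with $A_2$ replaced by the homogeneous
function $A_2/M$, which has simple zeros. By Lemma~\ref{lem:quintic}, the new critical values give
no singular point. This proves the statement on singularities.

It remains to see that $F$ is irreducible. As a polynomial in $(x,y)$, it has degree $30k$,
leading form $MA_1$ and constant term $A_2$. Hence every non-constant factor of $F$ has positive
degree in $(x,y)$. It is therefore enough to find $\eta$ such that $M(\eta) \neq 0$ and
$F(x,y,\eta)$ is irreducible. As $\psi$ is not constant, we can choose $\eta$ such that
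$B_2(\eta)=1$, $M(\eta) \neq 0$, and $-A_2(\eta)/M(\eta)$ is not one of the finitely many critical
values of the polynomial $A_1-20B_1^3+5B_1$. The affine curve $F(x,y,\eta)=0$ is then smooth.
Its projective closure is smooth at infinity because $A_1$ is squarefree, and a smooth projective
plane curve is irreducible.
\end{proof}

For $r \geqslant 2$, these surfaces are singular along $\LC_1$.

\subsection{Complements}
Theorem~\ref{theo:30} and~\eqref{eq:miyaoka} give
$$\frac{142}{1125} \leqslant \limsup_{d \to \infty} \frac{\mu_{D_4}(d)}{d^3} \leqslant \frac{16}{117}.$$
The ratio of the two ends is $0.923$, against $0.761\ldots$ for the constant $\frac{5}{48}$.
The exact value of this upper limit remains open, as does that of $\mu_{D_4}(12)$.

\end{document}
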